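# Lower bounds of sets of P-points: Tukey bounds and the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuzeljević, Raghavan and Verner proved under MA$_\kappa$ that $\kappa$ many $P_{\mathfrak c}$-points with a $P_{\mathfrak c}$-point as a Rudin–Keisler upper bound have a Rudin–Keisler lower bound. We prove in ZFC that, for any P-point $U$, any family of fewer than $\operatorname{cf}(\omega^\omega/U)$ ultrafilters that are merely *Tukey* below $U$ has a P-point as a Rudin–Blass lower bound. We show that this threshold is optimal even for Tukey lower bounds, and that consistently it takes every regular uncountable value up to a large continuum. Under $\mathfrak p=\mathfrak c$ we also construct a Tukey-minimal $P_{\mathfrak c}$-point that is not Tukey equivalent to a selective ultrafilter. So at the threshold the Tukey and Rudin–Keisler lower bound problems can have different answers.

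## 1. Introduction

All ultrafilters are nonprincipal ultrafilters on $\omega$. We write $V\le_{RK}U$ if $V=f(U)$ for some $f\in\omega^\omega$, and $V\le_{RB}U$ if $f$ can be taken finite-to-one. We write $V\le_TU$ if there is a monotone map $U\to V$ whose range is a base of $V$. Then
$$V\le_{RB}U\ \Longrightarrow\ V\le_{RK}U\ \Longrightarrow\ V\le_TU .$$
An ultrafilter is a *$P_\lambda$-point* if any fewer than $\lambda$ of its members have a pseudo-intersection in it. This property passes to RK-images. P-points are the $P_{\aleph_1}$-points. A *Q-point* is an ultrafilter that contains a selector for every partition of $\omega$ into finite sets. The *selective* ultrafilters are the P-points that are Q-points, or equivalently the RK-minimal ultrafilters.

Write $g\le_Uh$ if $\{n:g(n)\le h(n)\}\in U$, and let $\operatorname{cf}(U)$ be the cofinality of this order. It is regular, and $\operatorname{cf}(U)\ge\max(\mathfrak b,\mathfrak g)$. The bound $\mathfrak b$ is trivial, and the bound $\mathfrak g$ is [5, Theorem 3].

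### Previous results

Blass [2] proved that countably many P-points with a P-point RK upper bound have an RK lower bound. Kuzeljević, Raghavan and Verner [10] proved under MA$_\kappa$ that $\kappa$ many P-points RK below a $P_{\mathfrak c}$-point have an RK lower bound. See [9] for a survey.

The connection between finite-to-one images of $U$ and $\operatorname{cf}(U)$ is standard in the theory of near coherence [1, 3], and Laflamme and Zhu [12] studied directedness and the bounding and dominating numbers of $\le_{RB}$. This technique (Lemma 1 below) already handles families that are *RK* below a P-point, and we claim no novelty for that case.

For the Tukey order, Raghavan and Todorcevic [13] proved the following.

- Selective ultrafilters are Tukey-minimal.
- A Q-point Tukey below a P-point is RB below it.
- Under CH there are Tukey equivalent P-points that are not RK equivalent.

### New results

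Let $\mathbf P$ be the class of ultrafilters that are Tukey below some P-point. Its members need not be P-points. For a P-point $U$, let $\mathbf C(U)$ be the connected component of $U$ in the graph of Tukey comparability on $\mathbf P$. In particular, $\mathbf C(U)$ contains every $V\le_TU$.

**Theorem A (ZFC).** *Let $U$ be a P-point and $\theta=\operatorname{cf}(U)$. There is an RB-nonincreasing sequence $\langle W_\alpha:\alpha<\theta\rangle$ of P-points RB below $U$ such that every member of $\mathbf C(U)$ is RB above some $W_\alpha$. Moreover:*

1. *Every subfamily of $\mathbf C(U)$ of size less than $\theta$ has an RB lower bound that is a P-point, and a $P_\lambda$-point if $U$ is one.*
2. *Let $\le$ be $\le_{RK}$ or $\le_T$. If some $\le$-minimal ultrafilter is $\le U$, it is a $\le$-lower bound of all of $\mathbf C(U)$. Otherwise $\{W_\alpha:\alpha<\theta\}$ has no $\le$-lower bound.*

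Since MA$_\kappa$ implies $\kappa<\mathfrak b$, part (1) contains the theorem of [10]. It drops Martin's Axiom, allows any P-point as the upper bound, and needs only a Tukey upper bound. It also gives a criterion that mentions no upper bound: *a nonempty family of fewer than $\max(\mathfrak b,\mathfrak g)$ P-points has an RB lower bound if and only if every two of its members have a common Tukey lower bound.*

In the setting of [10] we obtain the exact hypothesis.

**Corollary B (ZFC).** *For a $P_{\mathfrak c}$-point $U$ and an infinite cardinal $\kappa<\mathfrak c$, the following are equivalent.*

1. *$\kappa<\mathfrak b$.*
2. *Every family of at most $\kappa$ ultrafilters Tukey below $U$ has a $P_{\mathfrak c}$-point as an RB lower bound.*
3. *Every family of at most $\kappa$ $P_{\mathfrak c}$-points RK below $U$ has an RK lower bound.*

The threshold in Theorem A cannot be raised even if one asks only for Tukey lower bounds.

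**Theorem C.** *In each of the following situations there is a P-point $U$ with $\operatorname{cf}(U)=\theta$ and with no Tukey-minimal ultrafilter Tukey below it.*

1. *$\mathfrak p=\mathfrak c=\theta$. Here $U$ can be taken to be a $P_{\mathfrak c}$-point.*
2. *The universe is obtained by adding $\kappa$ Cohen reals to a model of $\kappa^{\aleph_0}=\kappa$, and $\theta\le\kappa$ is any regular uncountable cardinal.*

*Hence there is an RB-descending $\theta$-chain of P-points below $U$ with no Tukey lower bound.*

For families in $\mathbf P$ that contain $U$ and have size less than $\operatorname{cf}(U)$, Theorem A shows that having a Tukey lower bound is equivalent to having an RK lower bound. This can fail at size $\operatorname{cf}(U)$.

**Theorem D ($\mathfrak p=\mathfrak c$).** *There is a Tukey-minimal $P_{\mathfrak c}$-point $U$ with no Q-point Tukey below it. In particular, its Tukey type is minimal and contains no selective ultrafilter. Below $U$ there is an RB-descending $\mathfrak c$-chain of pairwise Tukey equivalent $P_{\mathfrak c}$-points with no RK lower bound.*

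We use the following theorem of Dobrinen and Todorcevic [8, Theorem 20].

**Continuity theorem.** *If $U$ is a P-point and $V\le_TU$, there is a continuous monotone $\varphi:\mathcal P(\omega)\to\mathcal P(\omega)$ such that $\varphi[U]$ is a base of $V$.*

## 2. Proofs of Theorem A and Corollary B

An *interval map* is a nondecreasing surjection $\omega\to\omega$. For finite-to-one $f$, put $f^+(n)=\max f^{-1}\{f(n)\}$.

**Lemma 1 (standard).** *Let $U$ be an ultrafilter.*

(a) *If $f$ is finite-to-one, $h$ is an interval map and $f^+\le_Uh^+$, then $h(U)\le_{RB}f(U)$.*

(b) *For every $g\in\omega^\omega$ there is an interval map $h$ with $g\le_Uh^+$.*

*Proof.* (a) Let $A=\{n:f^+(n)\le h^+(n)\}\in U$. If $m<n$ are in $A$ and $f(m)=f(n)$, then $n\le h^+(m)$, so $h(m)=h(n)$. Define $e(f(n))=h(n)$ for $n\in A$, and $e(k)=k$ for $k\notin f[A]$. Then $e$ is finite-to-one and $e(f(U))=h(U)$.

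(b) Choose $0=n_0<n_1<\cdots$ with $g(n)<n_{j+1}$ for all $n<n_j$. Let $p$ take the value $j$ on $[n_j,n_{j+1})$. If $p$ is even on a set in $U$, take $h=\lfloor p/2\rfloor$. Otherwise take $h=\lfloor (p+1)/2\rfloor$. ∎

Two ultrafilters are *nearly coherent* if they have a common RB lower bound. By Lemma 1, any two finite-to-one images of one ultrafilter are nearly coherent. It follows that near coherence is transitive.

The next lemma extends the Raghavan–Todorcevic result on Q-points to arbitrary $V$.

**Lemma 2.** *If $U$ is a P-point and $V\le_TU$, then $U$ and $V$ are nearly coherent.*

*Proof.* Take $\varphi$ from the continuity theorem. Some set splits all of the countably many infinite sets of the form $\varphi(s)$ with $s$ finite. That set or its complement is a set $Y\in V$ containing none of them. Choose $A\in U$ with $\varphi(A)\subseteq Y$, and replace $\varphi$ by $X\mapsto\varphi(X\cap A)$. Now $\varphi$ also sends finite sets to finite sets.

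By this and uniform continuity, there are $0=n_0<n_1<\cdots$ such that, identifying $n$ with $\{0,\dots,n-1\}$,
$$\varphi(n_j)\subseteq n_{j+1},\qquad \varphi(X)\cap n_j=\varphi(X\cap n_{j+1})\cap n_j\quad\text{for all }X\subseteq\omega .$$
Let $I_j=[n_j,n_{j+1})$. If $j\ge1$ and $X$ misses $I_{j-1}\cup I_j\cup I_{j+1}$, then
$$\varphi(X)\cap n_{j+1}\subseteq\varphi(X\cap n_{j+2})\subseteq\varphi(n_{j-1})\subseteq n_j,$$
so $\varphi(X)$ misses $I_j$.

Let $p$ take the value $j$ on $I_j$, and let $p_d=\max(p+d,0)$ for $d\in\{-1,0,1\}$. It suffices to show that $p(V)=p_d(U)$ for some $d$. If not, choose $Z\in p(V)$ with $0\notin Z$ that belongs to no $p_d(U)$. Then $X=\bigcap_dp_d^{-1}[\omega\setminus Z]$ is in $U$ and misses $I_{j-1}\cup I_j\cup I_{j+1}$ for every $j\in Z$. So $\varphi(X)$ and $p^{-1}[Z]$ are disjoint members of $V$, a contradiction. ∎

**Proof of Theorem A.** By Lemma 1(b), we can recursively choose interval maps $h_\alpha$, $\alpha<\theta$, so that $\langle h_\alpha^+:\alpha<\theta\rangle$ is increasing and cofinal in $\le_U$. Put $W_\alpha=h_\alpha(U)$. By Lemma 1(a), this sequence is RB-nonincreasing, and every finite-to-one image of $U$ is RB above one of its terms.

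Two Tukey comparable members of $\mathbf P$ are Tukey below a single P-point, so they are nearly coherent by Lemma 2 and transitivity. Hence every $V\in\mathbf C(U)$ is nearly coherent with $U$, and is therefore RB above some $W_\alpha$. Part (1) follows because $\theta$ is regular.

For (2), suppose $S\le U$ is $\le$-minimal. For all large $\alpha$ we have $W_\alpha\le S$, hence $S\le W_\alpha$. So $S$ is below every member of $\mathbf C(U)$. Conversely, suppose $S\le W_\alpha$ for all $\alpha$. Every $S'\le S$ belongs to $\mathbf C(U)$, so $S\le W_\alpha\le S'$ for some $\alpha$. Thus $S$ is $\le$-minimal and $S\le U$. ∎

**Proof of Corollary B.** Theorem A gives (1)⇒(2), and (2)⇒(3) is trivial.

Suppose $\mathfrak b\le\kappa<\mathfrak c$. Nyikos proved that a $P_\lambda$-point $U$ with $\lambda>\mathfrak b$ has $\operatorname{cf}(U)=\mathfrak b$ [5, Proposition 5]. By Theorem A(2), to refute (3) it suffices to show that no selective $S$ is RK below $U$.

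Such an $S$ would be a $P_{\mathfrak c}$-point. Let $\{g_i:i<\mathfrak b\}$ be an unbounded family of increasing functions. Selective ultrafilters are rapid, so there are $A_i\in S$ whose increasing enumerations dominate $n\mapsto g_i(2n)$. The enumeration of an infinite pseudo-intersection of the $A_i$ then eventually dominates every $g_i$, a contradiction. ∎

The negative case occurs. The model of Bräuninger and Mildenberger [6] has $\mathfrak c=\aleph_2$, a $P_{\aleph_2}$-point, and an $\aleph_1$-generated ultrafilter, so $\mathfrak b=\aleph_1$ there.

**Remark.** Lemma 1 also removes MA and the $P_{\mathfrak c}$-point hypothesis from the model-theoretic theorem of [10], which addresses a question in [4]. Let $M_i$, $i<\kappa$, be pairwise cofinal submodels of a model of complete arithmetic. Suppose $M_0$ is generated by a nonstandard $a$ of type $U$, and $\kappa<\operatorname{cf}(U)$. Choose $b_i\in M_i$ and $g_i\in\omega^\omega$ with $a\le b_i\le{}^*g_i(a)$, and one interval map $h$ with $g_i\le_Uh^+$ for all $i$. Then ${}^*h(a)={}^*h(b_i)\in M_i$ for all $i$. This element generates a cofinal submodel of $M_0$, since $h$ is finite-to-one.

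## 3. Proof of Theorem C

We build $U$ together with interval maps $f_\gamma$ whose images $f_\gamma(U)$ are coinitial below $U$. We diagonalize against all continuous reductions of earlier images to later ones.

### Trees

Let $\bar f=\langle f_\gamma:\gamma<\delta\rangle$ be a sequence of interval maps. Below, $F$ ranges over finite subsets of $\delta$ and $m$ over positive integers.

Sets $s,t$ are *$F$-apart* if $f_\gamma[s]\cap f_\gamma[t]=\emptyset$ for all $\gamma\in F$. An *$F$-isomorphism* is a bijection $\sigma$ between subsets of $\omega$ such that
$$f_\gamma(a)=f_\gamma(b)\iff f_\gamma(\sigma a)=f_\gamma(\sigma b)\qquad(\gamma\in F).$$

An *$(\emptyset,m)$-tree* is a singleton. If $\beta=\max F$, an *$(F,m)$-tree* is a union of $m$ pairwise $F$-apart $(F\setminus\{\beta\},m)$-trees, on each of which $f_\beta$ is constant. We call these its *parts*.

**Lemma 3.**

(a) *Any two $(F,m)$-trees are $F$-isomorphic, and $F$-isomorphisms send $(F,m)$-trees to $(F,m)$-trees.*

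(b) *An $(F,m)$-tree contains an $(F',m')$-tree whenever $F'\subseteq F$ and $m'\le m$.*

(c) *If an $(F,2m)$-tree is split into two pieces, one of them contains an $(F,m)$-tree.*

(d) *If $\alpha\in F$, every $(F,2m)$-tree contains $\{\alpha\}$-apart $(F,m)$-trees $t,t'$ with an $F$-isomorphism $\sigma:t\to t'$ such that $f_\gamma\circ\sigma=f_\gamma$ on $t$ for all $\gamma\in F$ above $\alpha$.*

*Proof.* Each statement is proved by induction on $|F|$. For (a), match the parts. For (b), shrink $m'$ of the parts if $\max F\in F'$, and shrink one part otherwise. For (c), apply the induction hypothesis to each part. At least $m$ parts select the same piece.

For (d), suppose first that $\alpha=\max F$. Divide the $2m$ parts into two groups of $m$, shrink each part to an $(F\setminus\{\alpha\},m)$-tree, and apply (a). If $\alpha<\max F$, apply the induction hypothesis inside $m$ of the parts and take unions. This works because distinct parts are $F$-apart and $f_{\max F}$ is constant on each part. ∎

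Call a set *large* if it contains an $(F,m)$-tree for all $F,m$. A *stage* is a pair $(\mathcal B,\bar f)$, where $\mathcal B$ is a filter base of large sets containing all tails $\omega\setminus n$. Thus members of $\mathcal B$ contain trees arbitrarily far out.

We start with the tails and the empty sequence. A stage is extended by enlarging $\mathcal B$ and end-extending $\bar f$. The union of a chain of stages is a stage. If $\mathcal C$ is a downward directed family and $B\cap C$ is large for all $B\in\mathcal B$ and $C\in\mathcal C$, we may *adjoin* $\mathcal C$ by adding these intersections to $\mathcal B$.

### Four ways to extend a stage

In (II)–(IV) we use a filter on a countable poset, ordered by end-extension, that meets the dense sets indicated.

**(I) Deciding a set $X$.** By Lemma 3(b,c) and directedness of $\mathcal B$, one of $X$ and $\omega\setminus X$ can be adjoined.

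**(II) Dominating a nonempty set $\mathcal G\subseteq\omega^\omega$ closed under pointwise maxima.** Use the poset of partitions of finite initial segments of $\omega$ into intervals. Given $B\in\mathcal B$, $F$, $m$ and $g\in\mathcal G$, it is dense to have distinct intervals $I_1,\dots,I_m$ and pairwise $F$-apart $(F,m)$-trees $t_i\subseteq B\cap I_i$ with $\max g[t_i]\le\max I_i$. Indeed, choose the trees successively, far enough out, and close each interval late enough.

Append to $\bar f$ the interval map $f_\delta$ of the resulting partition. Put $C_g=\{n:g(n)\le f_\delta^+(n)\}$. Each $B\cap C_g$ contains an $(F\cup\{\delta\},m)$-tree for all $F,m$. So adjoining $\{C_g:g\in\mathcal G\}$ gives a stage.

**(III) Adding a pseudo-intersection of $B_0,B_1,\ldots\in\mathcal B$.** Use the poset of finite sequences of finite sets $s_n\subseteq B_0\cap\dots\cap B_n$. For each $B,F,m$ it is dense that some $s_n$ is an $(F,m)$-tree inside $B$. Adjoin $\bigcup_ns_n$.

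If $|\mathcal B|+|\delta|<\mathfrak p$, we can even adjoin a pseudo-intersection of all of $\mathcal B$. The sets
$$\{s\in[B]^{<\omega}:s\text{ contains an }(F,m)\text{-tree}\}$$
form a downward directed family of fewer than $\mathfrak p$ infinite subsets of $[\omega]^{<\omega}$. Take an infinite pseudo-intersection $\{s_n:n<\omega\}$ of this family and adjoin $\bigcup_ns_n$.

**(IV) Defeating a continuous $\varphi:\mathcal P(\omega)\to\mathcal P(\omega)$ at $\alpha<\beta<\delta$.** We extend the stage so that the following holds.

> (†) If $U$ is an ultrafilter of large sets that includes the new base, then $\varphi[f_\beta(U)]$ is not a base of $f_\alpha(U)$.

Use the poset of finite sequences of bijections $\sigma_n$ between nonempty finite subsets of $\omega$ such that, with $u_n=\operatorname{dom}\sigma_n\cup\operatorname{ran}\sigma_n$:

- $f_\beta\circ\sigma_n=f_\beta$ on $\operatorname{dom}\sigma_n$;
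- $\operatorname{dom}\sigma_n$ and $\operatorname{ran}\sigma_n$ are $\{\alpha\}$-apart;
- $f_\alpha(\max u_{n-1})<f_\alpha(\min u_n)$ for $n\ge1$.

Call $n\ge1$ *good for $(B,F,m)$* if:

- $u_n\subseteq B$;
- $\sigma_n$ is an $F$-isomorphism whose domain contains an $(F,m)$-tree;
- $f_\gamma(\max u_{n-1})<f_\gamma(\min u_n)$ for all $\gamma\in F$.

It is dense that some $n$ is good for $(B,F,m)$. To see this, apply Lemma 3(d) to an $(F\cup\{\alpha,\beta\},2m)$-tree far out in $B$. For the resulting infinite sequence put
$$Y=f_\alpha\Big[\bigcup_n\operatorname{dom}\sigma_n\Big],\qquad D(B,F,m)=\bigcup\{\operatorname{dom}\sigma_n:n\text{ is good for }(B,F,m)\}.$$

The set $D(B,F,m)$ lies in $B\cap f_\alpha^{-1}[Y]$ and contains an $(F,m)$-tree. It shrinks as $B$ shrinks and as $F$ and $m$ grow. So these sets form a downward directed family $\mathcal D$ of large sets, which can be adjoined. Also, the $u_n$ with $n$ good for $(B,F,m)$ are pairwise $F$-apart. Hence the union of the corresponding $\sigma_n$ is an $F$-isomorphism from $D(B,F,m)$ onto a subset of $B\setminus f_\alpha^{-1}[Y]$, and it preserves the values of $f_\beta$.

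Consider the following property of a set $X\subseteq\omega$:
$$\varphi(X)\subseteq Y,\quad\text{and}\quad D\cap f_\beta^{-1}[X]\text{ is large for every }D\in\mathcal D.\tag{$*$}$$

*Case 1: some $X$ satisfies $(*)$.* Let $C=f_\beta^{-1}[X]\setminus f_\alpha^{-1}[Y]$. The isomorphism above carries an $(F,m)$-tree in $D(B,F,m)\cap f_\beta^{-1}[X]$ to one in $B\cap C$. So $C$ can be adjoined, and we adjoin it. For $U$ as in (†), we get $X\in f_\beta(U)$ but $\varphi(X)\notin f_\alpha(U)$.

*Case 2: no $X$ satisfies $(*)$.* Adjoin $\mathcal D$. For $U$ as in (†), we get $Y\in f_\alpha(U)$. Every $X\in f_\beta(U)$ satisfies the second clause of $(*)$, so $\varphi(X)\not\subseteq Y$.

In both cases (†) holds.

### The constructions

It suffices to build an ultrafilter $U$ and a sequence $\bar f$ of limit length such that:

(i) $U$ is a P-point (a $P_{\mathfrak c}$-point in situation 1) and $\operatorname{cf}(U)=\theta$;

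(ii) every $g\in\omega^\omega$ satisfies $g\le_Uf_\gamma^+$ for some $\gamma$;

(iii) for $\alpha<\beta$ and continuous $\varphi$, the set $\varphi[f_\beta(U)]$ is not a base of $f_\alpha(U)$.

Indeed, suppose $S\le_TU$ is Tukey-minimal. By Lemma 2, (ii) and Lemma 1(a), some $f_\alpha(U)$ is RB below $S$. By Theorem A(2), $S\le_Tf_{\alpha+1}(U)$. So $f_\alpha(U)$ is Tukey below the P-point $f_{\alpha+1}(U)$, and the continuity theorem contradicts (iii). The last assertion of Theorem C then follows from Theorem A(2).

**Situation 1.** Build a continuous chain of stages of length $\mathfrak c$. Each stage has size less than $\mathfrak c=\mathfrak p$, so the required filters on countable posets exist. By bookkeeping, apply (I) to every $X$, (II) to every singleton $\{g\}$, and (IV) to every triple $(\alpha,\beta,\varphi)$. Apply the strong form of (III) cofinally often.

The union of the bases generates an ultrafilter $U$ of large sets, so (ii) and (iii) hold. It is a $P_{\mathfrak c}$-point because $\mathfrak c$ is regular, and $\operatorname{cf}(U)=\mathfrak c$ because $\mathfrak b=\mathfrak c$.

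**Situation 2.** We prescribe the cofinality by means of intermediate models, an idea due to Canjar [7] and Roitman [14]. Let the universe be $M[G]$. Since the ordinal $\kappa\cdot\theta$ has cardinality $\kappa$, we may regard $G$ as adding a pair of Cohen reals $(c_\xi,c'_\xi)$ for each $\xi<\kappa\cdot\theta$. Let $M_\xi$ be generated over $M$ by the pairs with index below $\xi$. Every real lies in some $M_{\kappa\cdot i}$ with $i<\theta$.

We build a continuous chain of stages $S_\xi\in M_\xi$. All choices are made by least names in a fixed well-ordering in $M$. Thus the construction up to $\xi$ belongs to $M_\xi$, also when $\xi$ is a limit.

In the interval $[\kappa\cdot i,\kappa\cdot(i+1))$, first apply (II) to $\omega^\omega\cap M_{\kappa\cdot i}$. Then treat, one at a time, all instances of (I), (III) and (IV) for the stage $S_{\kappa\cdot i}$ that lie in $M_{\kappa\cdot i}$, identifying continuous maps with their codes. There are at most $\kappa$ of these. At step $\xi$ the real $c_\xi$ supplies the generic filter. The case distinction in (IV) is made in $M_{\xi+1}$.

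We must check that Case 2 persists to $M[G]$. Property $(*)$ is absolute, and its parameters lie in $N=M_\xi[c_\xi]$. Any witness in $M[G]$ lies in an extension of $N$ by a single Cohen real. By homogeneity of Cohen forcing, there would then be a witness in $N[c'_\xi]=M_{\xi+1}$. So (†) holds in $M[G]$.

The union of the bases therefore generates a P-point $U$ of large sets that satisfies (ii) and (iii). For each $i<\theta$, the function $f_\gamma^+$ added at step $\kappa\cdot i$ is a $\le_U$-bound for $\omega^\omega\cap M_{\kappa\cdot i}$. These $\theta$ functions are thus cofinal. Since $\theta$ is regular, any fewer than $\theta$ functions lie in a single $M_{\kappa\cdot i}$ and are bounded. Hence $\operatorname{cf}(U)=\theta$. ∎

## 4. Proof of Theorem D

We now arrange that $U\le_Tf(U)$ for every interval map $f$. Pairs of values of $f$ will code points of $\omega$, and the coding must survive all later steps of the construction. Normed finite sets are a standard tool in ultrafilter constructions; compare [11]. The partition argument in Lemma 6 is modelled on the pigeonhole property of the random graph.

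### Requirements

A *coideal* is a nonempty family $\mathcal H$ of infinite subsets of $\omega$, closed under supersets, such that $A\cup B\in\mathcal H$ implies $A\in\mathcal H$ or $B\in\mathcal H$.

An *operator* is a monotone map $T:\mathcal P(\omega)\to\mathcal P(\omega)$ that sends finite sets to finite sets and has $T(\emptyset)=\emptyset$. It is *local* if there is a partition of $\omega$ into finite intervals $J_k$ such that $T(A)=\bigcup_kT(A\cap J_k)$ for all $A$. In that case, if no $J_k$ meets two of the sets $t_n$, then
$$T\Big(\bigcup_nt_n\Big)=\bigcup_nT(t_n).\tag{L}$$
For any operator $T$, put $\mathcal S(T)=\{s\in[\omega]^{<\omega}:s\cap T(s)\neq\emptyset\}$.

A *block* is a pair $(K,\nu)$, where $K\subseteq\omega$ is finite and nonempty, and $\nu:\mathcal P(K)\to\omega$ is monotone with
$$\nu(\emptyset)=0,\qquad \nu(s\cup t)\le\max(\nu(s),\nu(t))+1 .$$
A *block sequence* is a sequence $c=\langle(K_n,\nu_n):n<\omega\rangle$ of blocks with $\max K_n<\min K_{n+1}$ and $\nu_n(K_n)\to\infty$. It determines the coideal
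$$\mathcal H(c)=\{A:\sup_n\nu_n(A\cap K_n)=\infty\}.$$

There are three kinds of *requirements*.

| Requirement | A coideal $\mathcal H$ *satisfies* it if | A block $(K,\nu)$ *obeys* it if |
|---|---|---|
| a set $A\subseteq\omega$ | $\omega\setminus A\notin\mathcal H$ | $K\subseteq A$ |
| a family $\mathcal S\subseteq[\omega]^{<\omega}$ | every member of $\mathcal H$ includes a member of $\mathcal S$ | every $s\subseteq K$ with $\nu(s)\ge1$ includes a member of $\mathcal S$ |
| an operator $T$ | every $A\in\mathcal H$ includes $B\cup T(B)$ for some $B\in\mathcal H$ | every $s\subseteq K$ includes $t\cup T(t)$ for some $t$ with $\nu(t)\ge\nu(s)-1$ |

A block sequence obeys a requirement if all but finitely many of its blocks do. This passes to subsequences. A set of requirements is *consistent* if each finite subset is satisfied by some coideal.

**Lemma 4.**

(a) *If $c$ obeys a set, a family or a local operator, then $\mathcal H(c)$ satisfies it.*

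(b) *If $C\in\mathcal H$, the coideal $\mathcal H|C=\{A:A\cap C\in\mathcal H\}$ satisfies $C$ and every requirement satisfied by $\mathcal H$.*

*Proof.* Only the case of a local operator $T$ in (a) is not immediate. Given $A\in\mathcal H(c)$, choose infinitely many blocks that obey $T$ and along which $\nu_n(A\cap K_n)\to\infty$. Choose them so sparsely that no interval of the partition for $T$ meets two of them. In each, choose $t_n$ with $t_n\cup T(t_n)\subseteq A\cap K_n$ and $\nu_n(t_n)\ge\nu_n(A\cap K_n)-1$. By (L), $B=\bigcup t_n$ works. ∎

**Lemma 5 (compactness).** *Every consistent set of fewer than $\mathfrak p$ requirements is obeyed by some block sequence.*

*Proof.* Fix a finite subset $\mathcal R_0$, a coideal $\mathcal H$ satisfying it, and $m<\omega$. We first find a block obeying $\mathcal R_0$ with $\min K\ge m$ and $\nu(K)\ge m$.

Let $\mathcal D_0$ consist of the nonempty finite sets that include a member of each family in $\mathcal R_0$. Let $\mathcal D_{l+1}$ consist of those $s\in\mathcal D_l$ such that:

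- whenever $s=s_0\cup s_1$, one of $s_0,s_1$ is in $\mathcal D_l$;
- for each operator $T\in\mathcal R_0$ there is $t\in\mathcal D_l$ with $t\cup T(t)\subseteq s$.

Each $\mathcal D_l$ is closed under finite supersets.

We claim that every $A\in\mathcal H$ includes a member of $\mathcal D_l$. This is clear for $l=0$. Assume it for $l$. Every partition of $A$ into two pieces has a piece in $\mathcal H$, and that piece includes a member of $\mathcal D_l$. By compactness of $2^A$, the first clause holds for $s=A\cap N$ when $N$ is large. For an operator $T\in\mathcal R_0$, choose $B\in\mathcal H$ with $B\cup T(B)\subseteq A$, and then $t\subseteq B$ in $\mathcal D_l$. The finite set $t\cup T(t)$ lies in $A\cap N$ when $N$ is large. So $A\cap N\in\mathcal D_{l+1}$ for large $N$, proving the claim.

The intersection of $\omega\setminus m$ with all the sets in $\mathcal R_0$ belongs to $\mathcal H$. Take $K\in\mathcal D_m$ inside it, and put $\nu(s)=|\{l\le m:s\in\mathcal D_l\}|$ for $s\subseteq K$. Then $(K,\nu)$ is a block as desired.

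There are only countably many blocks. As $\mathcal R_0$ and $m$ vary, the sets of blocks that obey $\mathcal R_0$ and have $\min K\ge m$ and $\nu(K)\ge m$ form a downward directed family of fewer than $\mathfrak p$ infinite sets. Take an infinite pseudo-intersection and thin it out to a block sequence. ∎

**Lemma 6 (coding).** *Let $c$ be a block sequence and $f$ an interval map. There are an operator $R$ and a coideal $\mathcal G\subseteq\mathcal H(c)$ such that:*

(a) *$R(A)$ depends only on $f[A]$, and is empty if $|f[A]|\le1$;*

(b) *$\mathcal G$ satisfies $R$, $\mathcal S(R)$, and every local operator obeyed by $c$.*

*Proof.* Passing to a subsequence, assume that the sets $f[K_j]$ are pairwise disjoint. Choose points $x_i\in\prod_jK_j$, $i<\omega$, such that every nonempty basic open set contains $x_i$ for infinitely many $i$. Put
$$Z(A)=\{j:f[A]\cap f[K_j]\ne\emptyset\},\qquad R(A)=\{x_i(j):i,j\in Z(A),\ j<i\}.$$
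Then $R$ is an operator satisfying (a).

Consider systems $(H_j)_{j\in Z}$ with $Z\subseteq\omega$ and $\emptyset\ne H_j\subseteq K_j$. A *pattern* for such a system is a function $\tau$ on a finite subset of $Z$ with $\tau(j)\in H_j$. The system is a *frame* if $Z$ is infinite, $\nu_j(H_j)\to\infty$ along $Z$, and every pattern is extended by $x_i$ for infinitely many $i\in Z$. For example, $(K_j)_{j\in\omega}$ is a frame. Frames can be refined in three ways.

**(F1)** Replace each $H_j$ by a subset whose norm is smaller by at most $1$, and discard the finitely many indices where this subset is empty. The result is clearly a frame.

**(F2)** If $Z$ is partitioned into $Z_0$ and $Z_1$, the restriction to one of them is a frame. Otherwise, for $e=0,1$ there is a pattern $\tau_e$ with domain in $Z_e$ that is extended by $x_i$ for only finitely many $i\in Z_e$. (Take $\tau_e=\emptyset$ if $Z_e$ is finite.) Then the pattern $\tau_0\cup\tau_1$ is extended by $x_i$ for only finitely many $i\in Z$, a contradiction.

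**(F3)** There is $Z'\subseteq Z$ such that the restriction to $Z'$ is a frame and $x_i(j)\in H_j$ for all $j<i$ in $Z'$. Given an interval partition, we can also ensure that no interval meets two of the sets $K_j$, $j\in Z'$.

To prove (F3), list all finite partial functions from $\omega$ to $\omega$ as $\tau_0,\tau_1,\dots$, each infinitely often. Choose $i_0<i_1<\cdots$ in $Z$ recursively. At step $k$, take a pattern with domain $\{i_l:l<k\}$, extending $\tau_k$ if this is possible. Choose $i_k\in Z$, as large as needed, such that $x_{i_k}$ extends this pattern. Then $Z'=\{i_k:k<\omega\}$ is as required.

Let $\mathcal G$ consist of the sets that include $\bigcup_{j\in Z}H_j$ for some frame. Clearly $\mathcal G\subseteq\mathcal H(c)$. If $A\cup B$ includes the union of a frame, then for each $j$ one of $A\cap H_j$ and $B\cap H_j$ has norm at least $\nu_j(H_j)-1$. By (F2) and (F1), $A\in\mathcal G$ or $B\in\mathcal G$. So $\mathcal G$ is a coideal.

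Let $A$ include the union of a frame. Apply (F3), and put $B=\bigcup_{j\in Z'}H_j\in\mathcal G$. Then $Z(B)=Z'$, so $R(B)\subseteq B\subseteq A$. Moreover, for $j<i$ in $Z'$, the point $x_i(j)$ witnesses that $H_j\cup H_i\in\mathcal S(R)$. Thus $\mathcal G$ satisfies $R$ and $\mathcal S(R)$.

Finally, let $T$ be a local operator obeyed by $c$. Discard finitely many indices and use (F1) to obtain a frame $(t_j)$ with $t_j\cup T(t_j)\subseteq H_j\subseteq A$. Apply (F3) to it, with the partition for $T$. By (L), the union $B$ of the resulting frame has $B\cup T(B)\subseteq A$. ∎

### The construction

Assume $\mathfrak p=\mathfrak c$. List triples $(f_\alpha,X_\alpha,\gamma_\alpha)$, $\alpha<\mathfrak c$, with $\gamma_\alpha\le\alpha$, so that every interval map occurs as some $f_\alpha$ and every pair in $\mathcal P(\omega)\times\mathfrak c$ occurs as some $(X_\alpha,\gamma_\alpha)$. We construct infinite sets $A_\alpha$ and local operators $T_\alpha$ so that each
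$$\mathcal R_\alpha=\{A_\beta,\ T_\beta,\ \mathcal S(T_\beta):\beta<\alpha\}$$
is consistent. This is automatic at $0$ and at limits.

At step $\alpha$, take a block sequence $c$ obeying $\mathcal R_\alpha$, by Lemma 5. Apply Lemma 6 to $c$ and $f_\alpha$ to get $R$ and $\mathcal G$. Set and family requirements pass to smaller coideals. So by Lemmas 4(a) and 6(b), $\mathcal G$ satisfies $\mathcal R_\alpha\cup\{R,\mathcal S(R)\}$. By Lemma 5 again, some block sequence $d=\langle(K_n,\nu_n):n<\omega\rangle$ obeys this set.

Thin out $d$ so that there is a partition of $\omega$ into finite intervals $J_n^\alpha\supseteq K_n$, each a union of fibres of $f_\alpha$. Define
$$T_\alpha(A)=\bigcup_nR(A\cap J_n^\alpha).$$
This is a local operator, and it agrees with $R$ on subsets of each $K_n$. Hence $d$ obeys $T_\alpha$ and $\mathcal S(T_\alpha)$. By Lemma 4(a), $\mathcal H(d)$ satisfies $\mathcal R_\alpha\cup\{T_\alpha,\mathcal S(T_\alpha)\}$.

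The set $K=\bigcup_nK_n$ is in $\mathcal H(d)$, and $K\subseteq^*A_\beta$ for all $\beta<\alpha$. Let $C$ be one of $K\cap X_\alpha$ and $K\setminus X_\alpha$ that belongs to $\mathcal H(d)$. Choose $A_\alpha\in\mathcal H(d)$ with
$$A_\alpha\cup T_{\gamma_\alpha}(A_\alpha)\subseteq C.$$
By Lemma 4(b), $\mathcal H(d)|A_\alpha$ satisfies $\mathcal R_{\alpha+1}$. This completes the recursion.

The sequence $\langle A_\alpha:\alpha<\mathfrak c\rangle$ is $\subseteq^*$-decreasing and decides every subset of $\omega$. Since $\mathfrak c$ is regular,
$$U=\{X:A_\alpha\subseteq^*X\text{ for some }\alpha\}$$
is a $P_{\mathfrak c}$-point.

### Verification

Fix an interval map $f=f_\gamma$, and put $T=T_\gamma$.

*If $X\in U$, then $T(X)\in U$.* Otherwise $A_\beta\subseteq^*X\setminus T(X)$ for some $\beta$. Some coideal satisfies both $A_\beta$ and $\mathcal S(T)$, and it contains $X\setminus T(X)$. So there is $s\subseteq X\setminus T(X)$ with $s\cap T(s)\ne\emptyset$. This contradicts $T(s)\subseteq T(X)$.

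*If $X\in U$, then $T(B)\subseteq X$ for some $B\in U$.* Take $\alpha$ with $(X_\alpha,\gamma_\alpha)=(X,\gamma)$. Since $A_\alpha\in U$, we chose $C=K\cap X$ at step $\alpha$. So $B=A_\alpha$ works.

By Lemma 6(a), and because each $J_n^\gamma$ is a union of fibres of $f$, the set $T(A)$ depends only on $f[A]$. Thus the monotone map $\varphi(Z)=T(f^{-1}[Z])$ satisfies $\varphi(f[B])=T(B)$ for all $B$. By the two facts just proved, $\varphi$ maps $f(U)$ onto a base of $U$. Hence
$$U\le_Tf(U).$$

Moreover, $f(U)$ is not a Q-point. The sets $f[J_n^\gamma]$ partition $\omega$ into finite sets. If $Z$ meets each of them in at most one point, then $\varphi(Z)=\emptyset$ by Lemma 6(a), so $Z\notin f(U)$.

Now let $V\le_TU$. By Lemmas 1 and 2, $f(U)\le_{RB}V$ for some interval map $f$. Therefore $U\le_Tf(U)\le_TV$, so $U$ is Tukey-minimal. Finite-to-one images of Q-points are Q-points, so $V$ is not a Q-point.

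Finally, $\operatorname{cf}(U)=\mathfrak c$ because $\mathfrak b=\mathfrak c$. The chain of Theorem A consists of $P_{\mathfrak c}$-points Tukey equivalent to $U$. No selective ultrafilter is RK below $U$, so by Theorem A(2) this chain has no RK lower bound. ∎
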